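\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}
\title{\bf Power series and ordering in one-relator groups and knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiswell, Glass and Wilson related the bi-orderability of a group $G=\langle x,t\mid w\rangle$ to the roots of a polynomial $A_w(X)$ determined by the relator. We give short and elementary proofs of their necessary and their sufficient conditions, and remove a divisibility hypothesis from the latter. The normal closure of $x$ is represented by non-commutative power series, where roots can be extracted and an invariant order can be written down. Faithfulness of the representation comes from the congruence $(1+Y)^p\equiv 1+Y^p \pmod p$.
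\end{abstract}

\section{Introduction}

A group is {\em bi-orderable} if it carries a total order that is preserved by multiplication on either side. For groups with two generators and one relator, Chiswell, Glass and Wilson \cite{CGW} found conditions for bi-orderability that can be read off from the relator. These have settled the question for many knot groups (see \cite{CDN}). Our purpose is to prove them by a more direct method.

Write $a^b=b^{-1}ab$ and $x_i=x^{t^i}$. A non-trivial word $w(x,t)$ in which $t$ has exponent sum zero is a word in the $x_i$. After conjugating by a power of $t$ we may suppose that the least subscript occurring is $0$. Let $d$ be the greatest, let $a_i$ be the exponent sum of $x_i$, and put
$$A_w(X)=a_0+a_1X+\dots+a_dX^d.$$
Following \cite{CGW}, we call $w$ {\em tidy} if $a_0a_d\neq0$. A tidy word is {\em principal} if the occurrences of $x_d$ form a single power, and {\em monic} if that power is $x_d$ itself. Cyclic permutation and inversion of $w$ affect neither the group that it defines nor the roots of $A_w(X)$. So a principal word can be taken in the form
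$$w=u(x_0,\dots,x_{d-1})\,x_d^{-m},\qquad m=-a_d\geq1,\quad a_0\neq0,\eqno(\ast)$$
with $m=1$ in the monic case. In $(\ast)$ we assume that $d\geq1$; a monic word with $d=0$ just defines $\ZZ$.

The necessary condition is \cite[Theorem A]{CGW}.

\begin{theorem}\label{A}
Let $w$ be tidy. If a bi-orderable group has elements $h,z$ with $h\neq1$ and $w(h,z)=1$, then $A_w(X)$ has a positive real root.
\end{theorem}

The sufficient condition lies deeper. We obtain it from an explicit embedding.

\begin{theorem}\label{B}
Let $G=\langle x,t\mid w\rangle$ with $w$ as in $(\ast)$, and suppose that $m=1$ or $\gcd(a_0,\dots,a_{d-1})=1$. Then the normal closure $K$ of $x$ in $G$ embeds in the group of real power series with constant term $1$ in $d$ non-commuting variables. In particular, $K$ is residually torsion-free nilpotent.
\end{theorem}

\begin{theorem}\label{C}
Let $G$ be as in Theorem~\ref{B}. If every root of $A_w(X)$ is real and positive, then $G$ is bi-orderable.
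\end{theorem}

The case $m=1$ of Theorem~\ref{C} is \cite[Theorem C]{CGW}. The other case contains \cite[Theorem D]{CGW}, the hardest result of that paper, which has the further hypothesis that $m$ does not divide $a_{d-1}$.

The group $K$ is built from a free group by repeatedly adjoining $m$th roots. In \cite{CGW} Baumslag's theory of groups with unique roots \cite{B1} is extended in order to control centralizers at each stage. The stages are then shown to be residually finite $p$-groups and parafree, two rank arguments deal with their union, and a general criterion \cite[Theorem B]{CGW} supplies the order. Johnson \cite{J}, following a plan of Mayland, treats two-bridge links by checking that roots are adjoined only to elements that are primitive in the abelianization, and then quoting theorems on parafree groups from \cite{B2,B3}. Much more general results on adjunction of roots have been proved by Jaikin-Zapirain \cite{JZ} and by Jaikin-Zapirain and Morales \cite{JM}, using universal division rings of fractions and mod-$p$ $L^2$-Betti numbers.

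We use none of these results. All stages are placed in a single group of power series, so that passing to the union is immediate. That no relations are introduced on the way is proved by reducing modulo $p$ and counting blocks of letters in monomials (Proposition~\ref{root}). The proofs of Theorems \ref{B} and \ref{C} do not need the Freiheitssatz, or even the normal form theorem for amalgamated products.

Several ingredients have earlier sources. Power series representations are due to Magnus \cite{M}, and our count is modelled on his proof of their faithfulness for free groups. The idea of extending them to groups with roots is Baumslag's (see \cite{JZ} for the history). The statement of Proposition~\ref{root} is in substance \cite[Proposition 3]{B2}, and Baumslag too adjoins roots one prime at a time; our contribution is the proof, which we have not seen elsewhere. We take from Mayland and Johnson the use of primitivity in the abelianization. The ordering argument is that of Perron and Rolfsen \cite{PR} (see also \cite{LRR}), and our proof of Theorem~\ref{A} is a shortened form of the one in \cite{CGW}.

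After some examples in Section 2, we prove Theorem~\ref{A} in Section 3. Section 4 contains the argument on roots, and Theorems \ref{B} and \ref{C} follow in Sections 5 and 6. The last section, on which nothing else depends, recovers the more technical variant with which \cite{CGW} ends.

\section{Examples and applications}

\begin{example}
Let $w=x_0^{-1}x_1^4x_0^{-2}x_1^4x_2^{-2}$. Then $A_w(X)=-3+8X-2X^2$, with roots $2\pm\frac12\sqrt{10}$, and so $\langle x,t\mid w\rangle$ is bi-orderable by Theorem~\ref{C}. Since $m=2$ divides $a_1=8$, this word is not covered by \cite[Theorem D]{CGW}.
\end{example}

\begin{example}
Some condition on the coefficients is needed. For $w=x_0^2x_1^{-3}$ the only root of $A_w(X)$ is $2/3$, but the group is a Baumslag--Solitar group that is not bi-orderable \cite[Example 2.2]{CGW}.
\end{example}

For knot groups the arithmetic hypotheses in \cite[Corollary 2.5]{CGW} can now be omitted altogether.

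\begin{cor}
Suppose that the group $G$ of a non-trivial knot in $S^3$ has a presentation $\langle x,t\mid w\rangle$ with $w$ principal. Then $G'$ is residually torsion-free nilpotent. If all roots of the Alexander polynomial are real and positive, then $G$ is bi-orderable.
\end{cor}

\begin{proof}
Here $K=G'$ and $A_w(X)$ is the Alexander polynomial, so that $A_w(1)=\pm1$ and $a_0=a_d$ (see \cite[Chapters VIII and IX]{CF}). A common divisor of $a_0,\dots,a_{d-1}$ therefore divides $A_w(1)=\pm1$, and Theorems \ref{B} and \ref{C} apply.
\end{proof}

\section{Proof of Theorem \ref{A}}

We use H\"older's theorem in the following standard form (see \cite[Chapter IV]{F}). Let $g>1$ in a bi-ordered group, and let $C$ be the subgroup consisting of the elements that lie between two powers of $g$. Then there is a non-decreasing homomorphism $\nu\colon C\to\RR$ with $\nu(g)=1$, and every non-decreasing homomorphism $C\to\RR$ is a multiple of $\nu$.

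Choose a bi-order with $h>1$, and put $h_i=h^{z^i}$. Conjugation preserves the order, so the sequence $(h_i)$ is monotone. Replacing $(h,z)$ by $(h_d,z^{-1})$ reverses the subscripts in $w$, which preserves tidiness and inverts the roots of $A_w(X)$. Hence we may assume that $1<h_0\leq h_1\leq\cdots$.

Take $C$ and $\nu$ as above, with $g=h_d$. The relation $w(h,z)=1$ gives
$$a_0\nu(h_0)+\dots+a_d\nu(h_d)=0,\qquad 0\leq\nu(h_0)\leq\dots\leq\nu(h_d)=1.$$
As $a_d\neq0$, we must have $d\geq1$ and $\nu(h_{d-1})>0$. Thus $h_d<h_{d-1}^n$ for some $n$, whence $h_d^z<h_d^n$ and $C^z\leq C$. So $c\mapsto\nu(c^z)$ is a non-decreasing homomorphism on $C$, and it equals $\lambda\nu$, where $\lambda=\nu(h_{d+1})\geq1$. Therefore $\nu(h_i)=\lambda^{i-d}$ for $0\leq i\leq d$, and the displayed equation says that $A_w(\lambda)=0$. \hfill$\Box$

\section{Roots in groups of power series}

Let $V$ be a real vector space of dimension $d$, and let $P=\prod_{n\geq0}V^{\otimes n}$ be the ring of non-commutative power series in a basis of $V$. Write $I$ for the ideal of series with constant term $0$ and $M$ for the group $1+I$. Taking the linear term defines a homomorphism $\ell\colon M\to V$. We need the following classical facts (see \cite{M} and \cite[Chapter 5]{MKS}), in which $\gamma_n$ denotes the $n$th term of the lower central series.

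\begin{itemize}
\item[(P1)] We have $\gamma_n(M)\leq1+I^n$, and $M/(1+I^n)$ is torsion-free. For $m\geq1$, each $g\in M$ has a unique $m$th root in $M$, namely $g^{1/m}=\exp(\frac1m\log g)$.
\item[(P2)] If $g_1,\dots,g_d\in M$ and $\ell(g_1),\dots,\ell(g_d)$ is a basis of $V$, then each element of $P$ is uniquely a power series in $g_1-1,\dots,g_d-1$. Moreover $g_1,\dots,g_d$ freely generate a free group.
\end{itemize}

\noindent{\bf Definition.} A {\em frame} of a subgroup $H\leq M$ is a sequence $g_1,\dots,g_d$ of elements that generate $H$ modulo $H'$ and whose linear terms form a basis of $V$.
\medskip

The first lemma is a form of the well-known fact that power series over $\FF_p$ detect finite $p$-quotients (cf.\ \cite[Chapter II]{La}).

\begin{lem}\label{int}
Let $g_1,\dots,g_d$ be a frame of $H$, and write the elements of $H$ as series in the variables $T_i=g_i-1$. Then all coefficients are integers, and for each prime $p$, reduction modulo $p$ is injective on $H$.
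\end{lem}

\begin{proof}
Put $F=\langle g_1,\dots,g_d\rangle$. Each factor $\gamma_n(H)/\gamma_{n+1}(H)$ is generated by $n$-fold commutators in the $g_i$, and so $H=F\gamma_n(H)$ for all $n$. By (P1), any element of $H$ agrees in degrees less than $n$ with an element of $F$. Hence its coefficients are integers.

Let $1\neq h\in H$. Reducing modulo $p^n$ and discarding the terms of degree at least $n$ gives a homomorphism $\pi$ from $H$ onto a finite $p$-group $Q$, and for large $n$ we have $\pi(h)\neq1$. The augmentation ideal $\Delta$ of the group algebra $\FF_pQ$ is nilpotent; say $\Delta^r=0$, with $r\geq n$. So the substitution $T_i\mapsto\pi(g_i)-1\in\Delta$ defines a ring homomorphism
$$\sigma\colon\ZZ\langle\!\langle T_1,\dots,T_d\rangle\!\rangle\to\FF_pQ.$$
The maps $\sigma$ and $\pi$ agree on $F$ and both send $\gamma_r(H)$ to $1$, so they agree on $H$. Thus $\sigma(h)\neq1$. Since $\sigma$ factors through reduction modulo $p$, we have $h\not\equiv1\pmod p$.
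\end{proof}

\begin{prop}\label{root}
Let $u,g_2,\dots,g_d$ be a frame of $H$ and let $m\geq1$. Then the homomorphism $\langle H,y\mid y^m=u\rangle\to M$ that fixes $H$ and sends $y$ to $u^{1/m}$ is injective.
\end{prop}

\begin{proof}
The image has the frame $u^{1/m},g_2,\dots,g_d$. So the root can be adjoined one prime at a time, and we may assume that $m$ is a prime $p$. Put $Y=u^{1/p}-1$ and $Z_i=g_i-1$ for $2\leq i\leq d$. By (P2) these can serve as variables for $P$.

\smallskip
{\em Step $1$.} By Lemma~\ref{int}, each $h\in H$ is an integral series in $u-1$ and the $Z_i$. Now
$$u-1=(1+Y)^p-1\equiv Y^p\pmod p.$$
Therefore $h$ is an integral series in $Y$ and the $Z_i$, and its reduction $\bar h$ modulo $p$ is obtained by reducing the former series and writing $Y^p$ for $u-1$. In particular $\bar h$ is a series in $Y^p$ and the $Z_i$, and $h\mapsto\bar h$ is injective by Lemma~\ref{int}.

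\smallskip
{\em Step $2$.} Write $\bar h=h^\circ+h^*$, where $h^*$ collects the terms that involve some $Z_i$. We claim that $h^*\neq0$ if $h\notin\langle u\rangle$. Indeed, $h\mapsto h^\circ$ is a homomorphism to the abelian group $\FF_p[[Y]]^\times$. It kills $g_2,\dots,g_d$ and sends $u$ to $\bar u$, so $h^\circ=\bar u^a$ for some $a\in\ZZ$. If $h^*=0$, then $\bar h=\bar u^a$ and hence $h=u^a$.

\smallskip
{\em Step $3$.} An element of $\langle H,y\mid y^p=u\rangle$ that is not in $H$ can be written as
$$g=h_0y^{e_1}h_1\cdots h_{k-1}y^{e_k}h_k,\qquad k\geq1,\quad 0<e_i<p,\quad h_i\in H.$$
Choosing $k$ minimal ensures that $h_1,\dots,h_{k-1}\notin\langle u\rangle$. Modulo $p$ we have $(1+Y)^{e_i}=1+E_i$, where $E_i$ is a non-zero linear combination of $Y,\dots,Y^{p-1}$. So the image of $g$ reduces to
$$\bar g=\bar h_0(1+E_1)(h_1^\circ+h_1^*)\cdots(h_{k-1}^\circ+h_{k-1}^*)(1+E_k)\bar h_k.$$
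Call a maximal block of consecutive letters $Y$ in a monomial {\em irregular} if its length is not divisible by $p$, and expand this product. The $\bar h_i$ contribute letters $Y$ only in groups of $p$, so every irregular block contains the contribution of some $E_i$. Consequently a monomial of the expansion has exactly $k$ irregular blocks if and only if all the $E_i$ are used and consecutive ones are separated by a letter $Z_j$. The part of $\bar g$ made up of monomials with $k$ irregular blocks is therefore
$$\bar h_0\,E_1\,h_1^*\,E_2\cdots h_{k-1}^*\,E_k\,\bar h_k.$$
Each factor is non-zero, by Step 2, and a power series ring over a field has no zero divisors. Hence $\bar g\neq1$, and $g$ is not in the kernel.
\end{proof}

\section{Proof of Theorem \ref{B}}

We first construct the representation; this needs only $(\ast)$. Write $A=A_w(X)=B-mX^d$, where $B=a_0+\dots+a_{d-1}X^{d-1}$. Take $V=\RR[X]/(A)$ and let $\xi_i$ be the image of $X^i$ in $V$. Since $a_0\neq0$, multiplication by $X$ is invertible on $V$, and so any $d$ consecutive $\xi_i$ form a basis. Define elements of $M$ by
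$$s_i=1+\xi_i\quad(0\leq i<d),\qquad s_d=u(s_0,\dots,s_{d-1})^{1/m}.$$
Then $\ell(s_d)=(a_0\xi_0+\dots+a_{d-1}\xi_{d-1})/m=\xi_d$. By (P2), the substitution $s_i-1\mapsto s_{i+1}-1$ $(0\leq i<d)$ is an automorphism of $P$. It acts on $I/I^2=V$ as multiplication by $X$. Let the generator $t$ of an infinite cyclic group act on $P$ by this automorphism. Then $w(s_0,t)=1$, and we have a homomorphism
$$\rho\colon G\to M\rtimes\langle t\rangle,\qquad x\mapsto s_0,\quad t\mapsto t.$$
We shall prove that $\rho$ is injective. Theorem~\ref{B} then follows, by (P1).

For $j\geq0$ put $u_j=u(x_j,\dots,x_{j+d-1})$ and
$$H_j=\langle x_0,\dots,x_{d+j-1}\mid u_i=x_{i+d}^m\ \ (0\leq i<j)\rangle.$$
Thus $H_0$ is free, and $H_{j+1}=\langle H_j,y\mid y^m=u_j\rangle$ with $y=x_{j+d}$.

\begin{lem}\label{prim}
If $\gcd(a_0,\dots,a_{d-1})=1$, then $H_j/H_j'$ is free abelian of rank $d$ and has a basis containing the image of $u_j$.
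\end{lem}

\begin{proof}
Identify the free abelian group on $x_0,\dots,x_{d+j-1}$ with the group of integer polynomials of degree less than $d+j$, by $x_i\mapsto X^i$. The relators of $H_j$ and the element $u_j$ become
$$A,\ XA,\ \dots,\ X^{j-1}A\quad\hbox{and}\quad X^jB.$$
Modulo any prime, $B$ is non-zero and so has the same lowest term as $A$. The lowest terms of these $j+1$ polynomials then have distinct degrees. Being linearly independent modulo every prime, the polynomials are part of a basis over $\ZZ$.
\end{proof}

The relations of $H_j$ hold in $K$, so there are natural maps $H_j\to K\to M$. We show by induction that the composite $\rho_j$ is injective. For $j=0$ this is (P2). Suppose that $\rho_j$ is injective, and identify $H_j$ with its image. If $m=1$, then $H_{j+1}=H_j$. Otherwise Lemma~\ref{prim} gives $d$ elements, the first being $u_j$, that generate $H_j$ modulo $H_j'$. They form a frame, because $\ell(H_j)$ spans $V$. Since $\rho_{j+1}$ sends $x_{j+d}$ to the unique $m$th root of $u_j$, it is injective by Proposition~\ref{root}.

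Finally let $g\in\ker\rho$. Then $g\in K$, and after conjugation by a power of $t$ it is represented by a word in $x_0,\dots,x_{d+j-1}$ for some $j$. This word is trivial in $H_j$, since $\rho_j$ is injective. Hence $g=1$. \hfill$\Box$

\section{Proof of Theorem \ref{C}}

Since $\rho$ is injective, it is enough to order $M\rtimes\langle t\rangle$. The eigenvalues of $t$ on $I/I^2=V$ are the roots of $A_w(X)$. So $V$ has a basis $v_1,\dots,v_d$ such that
$$v_i^t\in\lambda_iv_i+\sum_{k>i}\RR v_k+I^2,\qquad\lambda_i>0.$$
List the monomials in the $v_i$ by degree, and lexicographically within each degree. Then $t$ takes each monomial to a positive multiple of itself plus later terms.

Call $g\in M\setminus\{1\}$ positive if the first non-zero coefficient of $g-1$ is positive. The identity $fg-1=(f-1)+(g-1)+(f-1)(g-1)$ shows that products of positive elements are positive and that exactly one of $g,g^{-1}$ is positive. Conjugation by an element of $M$ does not change the first term of $g-1$, and conjugation by $t$ multiplies it by a positive number. Therefore the elements $t^ng$ with $n>0$, together with the positive elements of $M$, form the positive cone of a bi-order on $M\rtimes\langle t\rangle$. \hfill$\Box$

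\section{A variant of Theorems \ref{B} and \ref{C}}

The last theorem of \cite[\S7]{CGW} allows a second set of hypotheses, in which $u_j$ need not be primitive in the abelianization. The same method covers it. We keep the notation of Section 5.

\begin{thm}
Let $w$ be as in $(\ast)$, with $\gcd(a_0,\dots,a_d)=1$. Suppose that $u_0$ is not a proper power in $H_0$, and that in $H_1$ the element $u_1$ is neither a proper power nor conjugate to an element of $H_0$. Then $\rho$ is injective. Consequently $K$ is residually torsion-free nilpotent, and $G$ is bi-orderable if every root of $A_w(X)$ is real and positive.
\end{thm}

\begin{proof}
In an amalgamated product $L_1*_EL_2$, an element of $L_2$ that is not conjugate in $L_2$ into $E$ fixes only one vertex of the Bass--Serre tree \cite{S}. Hence its centralizer, and in particular each of its roots, lies in $L_2$.

We first extend Proposition~\ref{root}. {\em Its conclusion holds whenever $H$ has a frame $g_1,\dots,g_d$ with $u\in g_1^cH'$ for some $c\geq1$ coprime to $m$, and $u$ is not a proper power in $H$.}

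Suppose that $m=p$ is prime. As a series in the $g_i-1$, the element $u-1$ is integral with linear term $c(g_1-1)$. So the change to the variables $u-1,Z_2,\dots,Z_d$ is invertible over $\ZZ[1/c]$, and Step 1 is valid with this ring in place of $\ZZ$. For Step 2, let $h^*=0$, and choose $a$ with $h\in g_1^a\langle g_2,\dots,g_d\rangle H'$. Then $\bar h^c=(h^\circ)^c=\bar u^a$, and so $h^c=u^a$. By uniqueness of roots, $h$ and $u$ are powers of $u^{1/c}$ and generate a cyclic subgroup of $H$. As $u$ is not a proper power in $H$, we get $h\in\langle u\rangle$. Step 3 is unchanged.

To pass to composite $m$, we check that $H*_{\langle u\rangle}\langle y\rangle$ and $y$ inherit the hypotheses. By the first paragraph, $y$ is not a proper power. The abelianization is generated by $y,g_1,\dots,g_d$ subject only to $y^p=g_1^c$. As $p$ does not divide $c$, it has a basis $g,g_2,\dots,g_d$ with $g_1=g^p$ and $y=g^c$. This proves the extension.

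It remains to verify its hypotheses for $H_j$ and $u_j$, given that $\rho_j$ is injective; the argument of Section 5 then applies as before. For $j\geq1$ we have $H_j=H_{j-1}*_EL$, where $L$ is the copy of $H_1$ obtained by raising subscripts by $j-1$, and $E=\langle x_{j-1},\dots,x_{j+d-2}\rangle$ is free of rank $d$ in both factors by (P2). The shift takes $u_1$ to $u_j$ and $H_0$ to $E$. So by the first paragraph $u_j$ is not a proper power in $H_j$, and for $j=0$ this is assumed. The polynomials $A,\dots,X^{j-1}A$ are linearly independent modulo every prime, so $H_j/H_j'\cong\ZZ^d$. Modulo a prime dividing $m$ we have $B\equiv A$, and they remain independent when $X^jB$ is included. Hence the image of $u_j$ in $H_j/H_j'$, which is non-zero because $\ell(u_j)=m\xi_{j+d}$, is the $c$th power of a basis element for some $c\geq1$ coprime to $m$. Lifting that basis gives the required frame.
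\end{proof}

\end{document}
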